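\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{myque}[mydef]{Question}

\theoremstyle{plain}
\newtheorem{mycol}[mydef]{Corollary}
\newtheorem{mysen}[mydef]{Theorem}
\newtheorem{mythm}{Theorem}
\newtheorem{mylem}[mydef]{Lemma}
\newtheorem{mypro}[mydef]{Proposition}
\newtheorem{myfact}[mydef]{Fact}
\newtheorem*{myclaim}{Claim}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Coll}{Coll}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\dA}{\mathbb{A}}
\newcommand{\dM}{\mathbb{M}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\uhr}{{\upharpoonright}}

\title{Short Proofs of Cascading Internal Approachability}
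\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jakob derived from Martin's Maximum and $2^{\omega_2}=\omega_3$ that stationarily many $N\in[H(\omega_3)]^{\omega_1}$ fail to be internally stationary although $N\cap H(\omega_2)$ is internally approachable. We give a short proof without forcing, and show that the conclusion is equivalent to $2^{\omega_1}<2^{\omega_2}$. We also give direct proofs of Jakob's two consistency results on sets which are internally stationary but not internally club.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\mu$ be regular and uncountable and let $N$ have size $\mu$. A \emph{filtration} of $N$ is a continuous $\subseteq$-increasing sequence $(a_i)_{i<\mu}$ in $[N]^{<\mu}$ with union $N$. Following Foreman and Todorcevic \cite{FT}, $N$ is called
\begin{enumerate}
\item \emph{internally unbounded} if $N\cap[N]^{<\mu}$ is cofinal in $[N]^{<\mu}$,
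\item \emph{internally stationary} if this set is stationary,
\item \emph{internally club} if this set contains a club,
\item \emph{internally approachable} if $N$ has a filtration all of whose proper initial segments belong to $N$.
\end{enumerate}
For elementary submodels, each property implies the earlier ones. Krueger \cite{Kr07,Kr08,Kr09} proved that each of these implications can be strict, and Cox \cite{Cox} examined which forcing axioms are needed for this.

All four properties pass from a model to its lower levels. Foreman and Todorcevic asked about the other direction (see \cite[Question 4.6]{Fo}): if $\kappa$ is regular and $N\prec H(\Theta)$, does the stationarity of $N\cap[N\cap\kappa]^{\aleph_0}$ imply that of $N\cap[N\cap\kappa^+]^{\aleph_0}$? The main theorem of Jakob \cite[Theorem 1]{Ja} gives a negative answer. It says that under Martin's Maximum ($\MM$) and $2^{\omega_2}=\omega_3$, there are stationarily many $N\in[H(\omega_3)]^{\omega_1}$ such that $N\cap H(\omega_2)$ is internally approachable and $N$ is not internally stationary. The proof applies $\MM$ to a three-step iteration and relies on a preservation theorem of Friedman and Krueger \cite{FK}. We show that the conclusion is a matter of cardinal arithmetic:

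\begin{mythm}\label{Thm1}
For a regular uncountable cardinal $\mu$, the following are equivalent:
\begin{enumerate}
\item $2^{\mu}<2^{\mu^+}$.
\item For stationarily many $N\in[H(\mu^{++})]^{\mu}$, the set $N\cap H(\mu^+)$ is internally approachable and $N$ is not internally stationary.
\end{enumerate}
\end{mythm}

Since $\MM$ implies $2^{\omega_1}=\omega_2$, this contains Jakob's theorem. The proof intersects an internally approachable model with the union of an $\omega$-chain of transitive sets. It is modelled on the classical fact that finitely many of the cofinalities of $\sup(N\cap\omega_n)$ can be prescribed independently (see Baumgartner \cite{Ba} and Liu--Shelah \cite{LS}). A small variation answers the question, as stated above, in $\ZFC$.

Our models are not even internally unbounded. The models constructed in \cite{Ja} are internally unbounded, although this is not part of the statement proved there. This extra feature cannot be had from $2^{\omega_1}<2^{\omega_2}$ alone. We recover it from $\MM$ in Theorem \ref{MMThm}, using essentially Jakob's forcing.

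We also reprove the other two theorems of \cite{Ja}, the second of which answered a question of Levine \cite{Le}.

\begin{mythm}[Jakob]\label{Thm2}
Let $\kappa$ be $\kappa^+$-supercompact and let $\mu<\kappa$ be regular and uncountable. In some forcing extension, $\kappa=\mu^+$ and stationarily many $N\in[H(\mu^{++})]^{\mu}$ are internally stationary but not internally club, while $N\cap H(\mu^+)$ is internally approachable.
\end{mythm}

\begin{mythm}[Jakob]\label{Thm3}
Let $\kappa$ and $\mu$ be as in Theorem \ref{Thm2}. In some forcing extension, $\kappa=2^{<\mu}=\mu^+$, $2^{\mu}=\mu^{++}$, and:
\begin{enumerate}
\item $\mu^+\in I[\mu^+]$, and hence $\mu^+$ carries no disjoint stationary sequence;
\item stationarily many $N\in[H(\mu^+)]^{\mu}$ are internally stationary but not internally club.
\end{enumerate}
\end{mythm}

Here we keep Jakob's choice of Mitchell forcing and of submodels, and simplify the verification. The proof in \cite{Ja} analyzes quotients of the forcing. It then invokes Krueger's refinement \cite{Kr09} of Gitik's theorem \cite{Gi} that the ground model is co-stationary, and a preservation theorem for stationary sets under closed forcing. We replace these three steps by one density argument, which codes a Cohen real into a member of a given club. We also have no need for the assumption $2^\kappa=\kappa^+$ made in the proofs in \cite{Ja}.

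Section \ref{SecPrelim} collects standard facts. Section \ref{SecMain} proves Theorem \ref{Thm1}, and nothing after it is needed for that theorem. Section \ref{SecCode} contains the coding lemma and its application under $\MM$. Section \ref{SecMitchell} sets up Mitchell forcing, and Section \ref{SecClub} proves Theorems \ref{Thm2} and \ref{Thm3}. Section \ref{SecEnd} contains a remark and two questions.

\section{Preliminaries}\label{SecPrelim}

Our notation follows \cite{Je}. Throughout, $\mu$ is regular and uncountable, and $\Theta$ is a regular cardinal which is large enough for the objects under discussion. Recall that $|H(\tau^+)|=2^\tau$ for infinite $\tau$. Two filtrations of a set agree on a club of indices. So a subset of $[N]^{<\mu}$ is stationary (contains a club) exactly when it contains stationarily many (club many) terms of a given filtration of $N$.

A set $N\subseteq X$ is \emph{closed} under a function $F$ on $[X]^{<\omega}$ if $F(a)\subseteq N$ for all finite $a\subseteq N$.

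\begin{myfact}[Menas; see {\cite[Lemma 8.26]{Je}}]\label{FactClub}
For every club $C\subseteq[X]^{\mu}$ there is $F\colon[X]^{<\omega}\to[X]^{\leq\mu}$ such that $C$ contains every $F$-closed set of size $\mu$. In particular, $K\cap X\in C$ whenever $X,C\in K\prec H(\Theta)$ and $|K|=\mu\subseteq K$.
\end{myfact}

\begin{myfact}\label{FactIA}
Every $w\in H(\Theta)$ belongs to some $K\prec H(\Theta)$ with $|K|=\mu\subseteq K$ such that $K$ and $K\cap H(\mu^+)$ are internally approachable.
\end{myfact}

\begin{proof}
Let $K$ be the union of a continuous chain $(K_i)_{i<\mu}$ of elementary submodels of size ${<}\,\mu$ with $w,\mu\in K_0$ and $(K_i)_{i\leq j}\in K_{j+1}$ for all $j<\mu$. The witnesses are $(K_i)_{i<\mu}$ and $(K_i\cap H(\mu^+))_{i<\mu}$.
\end{proof}

The rest of this section is used only for Theorems \ref{Thm2} and \ref{Thm3}. Given a sequence $(a_\alpha)_{\alpha<\mu^+}$ in $[\mu^+]^{<\mu}$, a limit ordinal $\nu<\mu^+$ is \emph{approachable} if it has a cofinal subset of order type $\cf(\nu)$ whose proper initial segments all lie in $\{a_\alpha\mid\alpha<\nu\}$. We write $\mu^+\in I[\mu^+]$ if club many $\nu$ are approachable with respect to a single sequence.

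\begin{myfact}\label{FactAP}
\leavevmode
\begin{enumerate}
\item (Shelah \cite[Lemma 4.4]{Sh91}) If, for some sequence and some club, all points of cofinality $\mu$ in the club are approachable, then $\mu^+\in I[\mu^+]$.
\item (Krueger \cite[Corollary 3.7]{Kr09}) If $\mu^+\in I[\mu^+]$, there is no disjoint stationary sequence on $\mu^+$.
\end{enumerate}
\end{myfact}

\begin{myfact}[see {\cite[Chapter III]{Sh98}}]\label{FactExt}
Let $\dP\in M\prec H(\Theta)$ and let $G$ be $\dP$-generic over $V$. Then $M[G]\prec H(\Theta)^{V[G]}$. If $\kappa\in M$ is regular, $\dP$ is $\kappa$-cc and $M\cap\kappa\in\kappa$, then $M$ and $M[G]$ have the same ordinals.
\end{myfact}

\section{An Application of Cardinal Arithmetic}\label{SecMain}

Intersecting a model with a set that contains $H(\mu^+)$ does not change its lower level. We choose this set to be an increasing union of $\omega$ transitive sets, so that none of its elements can cover a sequence running through the union.

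\begin{mysen}\label{MainThm}
If $2^\mu<2^{\mu^+}$, there are stationarily many $N\in[H(\mu^{++})]^\mu$ such that $N\cap H(\mu^+)$ is internally approachable and $N$ is not internally unbounded.
\end{mysen}

\begin{proof}
Put $X:=H(\mu^{++})$ and $\lambda:=2^\mu$, so that $|H(\mu^+)|=\lambda<|X|$. Let $C\subseteq[X]^\mu$ be club and let $F$ be as in Fact \ref{FactClub}. Elements of $X$ have size at most $\mu^+\leq\lambda$. Hence every subset of $X$ of size $\lambda$ is contained in a transitive $F$-closed subset of $X$ of size $\lambda$. Since $\lambda<|X|$, we can choose such sets
$$H(\mu^+)\subseteq M_0\subsetneq M_1\subsetneq M_2\subsetneq\cdots$$
and points $z_n\in M_{n+1}\smallsetminus M_n$. Take $K$ as in Fact \ref{FactIA}, containing $F$ and $(z_n)_{n<\omega}$, and let
$$N:=K\cap\bigcup_{n<\omega}M_n.$$
Then $N$ has size $\mu$ and is the intersection of the $F$-closed sets $K\cap X$ and $\bigcup_nM_n$, so $N\in C$. The set $N\cap H(\mu^+)=K\cap H(\mu^+)$ is internally approachable. Finally, no $y\in N$ covers the countable set $\{z_n\mid n<\omega\}\subseteq N$. Indeed, $y\in M_n$ for some $n$, so $y\subseteq M_n$ and $z_n\notin y$.
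\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Stationary sets are cofinal, so Theorem \ref{MainThm} shows that (1) implies (2). If (1) fails, fix a bijection $h\colon H(\mu^+)\to H(\mu^{++})$. Club many $N$ have the form $K\cap H(\mu^{++})$ with $h\in K\prec H(\Theta)$ and $|K|=\mu\subseteq K$. If $(a_i)_{i<\mu}$ witnesses that such an $N\cap H(\mu^+)$ is internally approachable, then $(h[a_i])_{i<\mu}$ is a filtration of $N$ by elements of $N$. So (2) fails.
\end{proof}

\begin{mycol}[{\cite[Theorem 1]{Ja}}, without the assumption $2^{\omega_2}=\omega_3$]
Under $\MM$, stationarily many $N\in[H(\omega_3)]^{\omega_1}$ are not internally stationary although $N\cap H(\omega_2)$ is internally approachable.
\end{mycol}

\begin{proof}
$\MM$ implies $2^{\omega_1}=\omega_2$ by \cite[Theorem 10]{FMS}, and $\omega_2<2^{\omega_2}$.
\end{proof}

For sets of ordinals, as in the question of Foreman and Todorcevic, no hypothesis is needed.

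\begin{mycol}
There are stationarily many $N\in[H(\mu^{++})]^\mu$ such that $N\cap[N\cap\mu^+]^{<\mu}$ contains a club in $[N\cap\mu^+]^{<\mu}$, while $N\cap[N\cap\mu^{++}]^{<\mu}$ is not cofinal in $[N\cap\mu^{++}]^{<\mu}$.
\end{mycol}

\begin{proof}
Fix surjections $f_\gamma\colon\mu\to\gamma$ for $0<\gamma<\mu^+$. Repeat the construction of Theorem \ref{MainThm} with $\lambda:=\mu^+$ and $z_n\in\mu^{++}$. In place of $H(\mu^+)\subseteq M_0$, require that $M_0$ contains all ordinals below $\mu^+$ and all the sets $f_\gamma[i]$ for $i<\mu$. As before, $N\in C$ and no element of $N$ covers $\{z_n\mid n<\omega\}$.

The set $N\cap\mu^+=K\cap\mu^+$ is an ordinal $\gamma$. Let $(K_i)_{i<\mu}$ witness that $K$ is internally approachable. For club many $i$ we have $K_i\cap\mu^+=f_\gamma[i]$, and this set lies in $K\cap M_0\subseteq N$.
\end{proof}

\section{Coding a Real and Martin's Maximum}\label{SecCode}

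The remaining results rest on the following lemma. Its proof is the construction of a binary tree of stationary sets, as used by Baumgartner and Taylor \cite{BT} to count the members of a club. That a new real makes the ground model co-stationary is due to Abraham and Shelah \cite{AS} and, in general, to Gitik \cite{Gi}.

\begin{mylem}\label{Coding}
Let $\lambda>\mu$ be regular. For $s\in{}^{<\omega}\lambda$, let $x_s$ be a set of size ${<}\,\mu$, with $\ran(s)\subseteq x_s\subseteq x_t$ whenever $s\subseteq t$. Let $S\subseteq\lambda$ be stationary and let $b_\delta\colon\omega\to\delta$ have cofinal range for each $\delta\in S$. Then there are $\sigma(u)\in{}^{<\omega}\lambda$ and $\beta_u<\lambda$, for $u\in{}^{<\omega}2$, such that:
\begin{enumerate}
\item each $\sigma(u)$ is an initial segment of some $b_\delta$, and $u\subsetneq v$ implies $\sigma(u)\subsetneq\sigma(v)$;
\item for every $c\in{}^\omega2$ in any forcing extension, the set $x(c):=\bigcup_nx_{\sigma(c\uhr n)}$ satisfies
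$$c(n)=1\iff\beta_{c\uhr n}\in x(c)\qquad(n<\omega).$$
\end{enumerate}
\end{mylem}

In particular, $c$ can be computed recursively from $x(c)$ and $(\beta_u)_u$.

\begin{proof}
Let $y_\delta:=\bigcup_nx_{b_\delta\uhr n}$, a set of size ${<}\,\mu$. Along with $\sigma(u)$ we choose stationary sets $S_u$, decreasing along branches, such that $\sigma(u)\subseteq b_\delta$ for all $\delta\in S_u$. Start with $\sigma(\emptyset):=\emptyset$ and $S_\emptyset:=S$.

Suppose $S_u$ is given. By Fodor's lemma, there are unboundedly many $\beta<\lambda$ such that $\{\delta\in S_u\mid\beta\in\ran(b_\delta)\}$ is stationary. Fix $\mu$ of them. Every $y_\delta$ omits one of these and $\mu<\lambda$, so for one of them, $\beta_u$, both
$$T_0:=\{\delta\in S_u\mid\beta_u\notin y_\delta\}\quad\text{and}\quad T_1:=\{\delta\in S_u\mid\beta_u\in\ran(b_\delta)\}$$
are stationary. For $k<2$, use Fodor's lemma again to find a stationary $S_{u^\frown k}\subseteq T_k$ and a common initial segment $\sigma(u^\frown k)\supsetneq\sigma(u)$ of the $b_\delta$ with $\delta\in S_{u^\frown k}$. For $k=1$, take it long enough to have $\beta_u$ in its range.

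Now let $u=c\uhr n$. If $c(n)=1$, then $\beta_u\in x_{\sigma(u^\frown1)}\subseteq x(c)$. If $c(n)=0$, then each $x_{\sigma(c\uhr m)}$ with $m>n$ is contained in $y_\delta$ for some $\delta\in T_0$, so $\beta_u\notin x(c)$.
\end{proof}

As a first application we obtain internally unbounded examples. We use the following form of $\MM$.

\begin{myfact}[Woodin {\cite[proof of Theorem 2.53]{Wo}}]\label{FactWoodin}
Assume $\MM$, let $\dP$ preserve stationary subsets of $\omega_1$, and let $w\in H(\Theta)$. There are $K\prec H(\Theta)$ with $w,\dP\in K$ and $|K|=\omega_1\subseteq K$, and a filter on $\dP\cap K$ which meets every dense subset of $\dP$ lying in $K$.
\end{myfact}

\begin{mysen}\label{MMThm}
Under $\MM$, stationarily many $N\in[H(\omega_3)]^{\omega_1}$ are internally unbounded but not internally stationary, while $N\cap H(\omega_2)$ is internally approachable.
\end{mysen}

\begin{proof}
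Let $Y:=H(\omega_2)^V$, $X:=H(\omega_3)^V$ and $\lambda:=\omega_3^V$. Add a surjection $g\colon\omega_1\to Y$ with countable conditions. This poset has size $2^{\omega_1}=\omega_2$, so $\lambda$ stays regular. Then add a Cohen real $c$. In $V[g][c]$, let $E:=[X]^{<\omega_1}\smallsetminus V$.

\begin{myclaim}
In $V[g][c]$, the set $\{x\in E\mid x\cap\omega_1\in T\}$ is stationary for every stationary $T\subseteq\omega_1$.
\end{myclaim}

\begin{proof}
As Cohen forcing is countable, we may shrink $T$ so that $T\in V[g]$, and it suffices to find a member of the set which is closed under a given $F\colon[X]^{<\omega}\to[X]^{<\omega_1}$ from $V[g]$. Work in $V[g]$. By taking countable elementary submodels we find, for stationarily many $\delta<\lambda$, a countable $F$-closed $y_\delta\subseteq X$ such that $y_\delta\cap\omega_1\in T$ and $y_\delta\cap\lambda$ is a cofinal subset of $\delta$. On a stationary set $S$, the ordinal $y_\delta\cap\omega_1$ has a constant value $\alpha$.

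Let $b_\delta$ enumerate $y_\delta\cap\lambda$, let $x_s$ be the $F$-closure of $\alpha\cup\ran(s)$, and apply Lemma \ref{Coding}. Each $x_{\sigma(u)}$ is contained in some $y_\delta$ with $\delta\in S$. So $x(c)$ is $F$-closed and $x(c)\cap\omega_1=\alpha$. Since $x(c)$ codes $c$, it is not in $V[g]$.
\end{proof}

Next force with the poset $\dQ$ of continuous increasing sequences from $E$ of countable successor length, ordered by end-extension (cf.\ \cite{FJ,FK}). Suppose that $M\prec H(\Theta)^{V[g][c]}$ is countable, $\dQ\in M$ and $M\cap X\in E$. Any descending sequence in $\dQ\cap M$ which meets all dense sets in $M$ has a lower bound: take its union and put $M\cap X$ on top. By the claim, $\dQ$ therefore adds no countable sequences of ordinals and preserves stationary subsets of $\omega_1$. So the three-step iteration $\dP$ preserves stationary subsets of $\omega_1$, and it forces:
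\begin{enumerate}
\item $Y$ has a filtration whose proper initial segments are in $V$, namely $(g[i])_{i<\omega_1}$;
\item $X$ has a filtration no term of which is in $V$, although each term is covered by a set which is countable in $V$.
\end{enumerate}
The filtration in (2) is the one added by $\dQ$. Its terms are covered because they lie in the proper extension $V[g][c]$.

Given a club $C\subseteq[X]^{\omega_1}$ in $V$, take $K\ni C$ as in Fact \ref{FactWoodin}, so that $N:=K\cap X\in C$. Let $\pi\colon K\to\bar K$ be the transitive collapse. The image of the filter is generic over $\bar K$, and $\pi(\omega_1)=\omega_1$. Hence $\pi(Y)$ and $\pi(X)$ have filtrations as in (1) and (2), with $\bar K$ in place of $V$. Since $\pi(y)=\pi[y]$ for countable $y\in K$, their preimages under $\pi$ show that $N\cap Y$ is internally approachable and that $N$ is internally unbounded but not internally stationary.
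\end{proof}

\section{Mitchell Forcing}\label{SecMitchell}

In this section and the next, $\kappa>\mu$ is regular and $|\alpha|^{<\mu}<\kappa$ for all $\alpha<\kappa$. We use the version of Mitchell's forcing \cite{Mi} chosen in \cite{Ja}, in which the collapse of $\alpha$ may depend only on the Cohen reals with index below $\alpha$. The material here is standard (see \cite{Ab,CFMRS}). We include proofs because we write the names explicitly.

Let $\dA:=\Add(\omega,\kappa)$ be the poset of finite partial functions from $\kappa\times\omega$ to $2$. We write $a\uhr\alpha$ for the restriction of $a$ to $\alpha\times\omega$, and $\dA_\alpha$ for the set of these restrictions. An $\dA$-generic filter $A$ gives pairwise distinct reals $(c_\alpha)_{\alpha<\kappa}$.

\begin{mydef}
Let $q$ be a set of fewer than $\mu$ tuples $(\alpha,i,\xi,a)$ with $\xi<\alpha<\kappa$, $i<\mu$ and $a\in\dA_\alpha$. Put
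$$q(\alpha):=\{(i,\xi,a)\mid(\alpha,i,\xi,a)\in q\},\qquad q(\alpha)^A:=\{(i,\xi)\mid\exists a\in A\ (i,\xi,a)\in q(\alpha)\}.$$
We call $q$ a \emph{term} if $\dA$ forces every $q(\alpha)^{\dot A}$ to be a function. The forcing $\dM$ consists of the pairs $(p,q)$ where $p\in\dA$ and $q$ is a term. We let $(p',q')\leq(p,q)$ if $p'\supseteq p$ and $p'\uhr\alpha\Vdash q'(\alpha)^{\dot A}\supseteq q(\alpha)^{\dot A}$ for all $\alpha$.
\end{mydef}

Thus $q(\alpha)$ is an $\dA_\alpha$-name for a condition in $\Coll(\mu,\alpha)$. The union of a chain of fewer than $\mu$ terms is a term. The first coordinates of an $\dM$-generic filter $G$ form an $\dA$-generic filter $A$, and if $(p,q)\in G$ and $a\in A$, then $(a,q)\in G$. For a term $q$ and $p\in\dA$, define the term
$$q|p:=\{(\alpha,i,\xi,a\cup p\uhr\alpha)\mid(\alpha,i,\xi,a)\in q\text{ and $a$ is compatible with }p\}.$$
Then $(q|p)(\alpha)^A$ equals $q(\alpha)^A$ if $p\uhr\alpha\in A$, and it is empty otherwise.

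\begin{mylem}\label{MBasic}
Let $q$ be a term and let $Z\in V$ be nonempty.
\begin{enumerate}
\item $\dM$ has size $\kappa$ and is $\kappa$-cc.
\item Let $\dot f$ name a function from $\gamma<\mu$ to $Z$. There is a term $q'\supseteq q$ such that, for each $i<\gamma$, $(a,q')$ decides $\dot f(i)$ for all $a$ in some maximal antichain of $\dA$.
\item Let $\dot d$ name an element of $[Z]^{<\mu}$. There are a term $q'\supseteq q$ and $z\in[Z]^{<\mu}$ with $(\emptyset,q')\Vdash\dot d\subseteq\check z$.
\end{enumerate}
\end{mylem}

\begin{proof}
(1) The size is $\kappa^{<\mu}=\kappa$. The support of a condition $(p,r)$ is the set of $\alpha$ such that $r(\alpha)\neq\emptyset$ or $\dom(p)$ meets $\{\alpha\}\times\omega$. Among $\kappa$ conditions, $\kappa$ many have supports forming a $\Delta$-system. Two of these agree on the root, and their coordinatewise union extends both.

(2) Since we can take unions of terms, it suffices to treat a single $i$. We build an antichain in $\dA$ and an increasing chain of terms, starting from $q$. Let $r$ be the union of the terms so far. If the antichain is not yet maximal, choose $(a,r')\leq(\emptyset,r)$ deciding $\dot f(i)$, with $a$ incompatible with all its members. Then $r'':=r\cup(r'|a)$ is a term, because $r''(\alpha)^A$ equals $r'(\alpha)^A$ if $a\uhr\alpha\in A$ and $r(\alpha)^A$ otherwise. Moreover $(a,r'')\leq(a,r')$. Add $a$ to the antichain and $r''$ to the chain. By the ccc this stops at a countable stage, and the union of the chain is as required.

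(3) In (2), $(\emptyset,q')$ leaves only countably many possible values for each $\dot f(i)$. Apply this first to bound $|\dot d|$ by some $\gamma<\mu$, and then to a name for a function on $\gamma$ whose range contains $\dot d$.
\end{proof}

By (2), every sequence of ordinals of length ${<}\,\mu$ in $V[G]$ lies in $V[A]$. So $\mu$ stays regular, and ordinals of cofinality at least $\mu$ keep this property.

\begin{mylem}\label{MExt}
Let $G$ be $\dM$-generic. The following hold in $V[G]$:
\begin{enumerate}
\item $\mu^+=2^\omega=\kappa^{<\mu}=\kappa$.
\item There is a parameter $w^*$ such that, whenever $w^*\in K\prec H(\Theta)$ and $\nu=K\cap\kappa$ is an ordinal of cofinality $\mu$, some surjection $f\colon\mu\to\nu$ has all its proper initial segments in $K$.
\item $\mu^+\in I[\mu^+]$.
\end{enumerate}
\end{mylem}

\begin{proof}
For $0<\alpha<\kappa$, let $f_\alpha:=\bigcup\{q(\alpha)^A\mid(p,q)\in G\}$. Given $\xi<\alpha$, any term can be extended by $(\alpha,i,\xi,\emptyset)$ for an unused $i$. Given $j<\mu$, any term $q$ can also be extended so that $j\subseteq\dom(q(\alpha)^{\dot A})$ is forced. For this add, for each $i<j$, the tuples $(\alpha,i,0,a)$ with $a$ in a maximal antichain among the conditions of $\dA_\alpha$ which force $i\notin\dom(q(\alpha)^{\dot A})$. So $f_\alpha$ maps $\mu$ onto $\alpha$, and each $f_\alpha\uhr j$ has the form $q(\alpha)^A\uhr j$ for a term $q$.

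(1) The maps $f_\alpha$ and the $\kappa$-cc give $\kappa=\mu^+$. The equalities $2^\omega=\kappa^{<\mu}=\kappa$ hold in $V[A]$ by counting nice names, and therefore in $V[G]$.

(2) Let $P_\beta:=([\mu\times\beta\times\dA_\beta]^{<\mu})^V$, which has size at most $\mu$ in $V[G]$, and let $w^*:=(\mu,A,(P_\beta)_{\beta<\kappa})$. For $\beta<\nu$ we have $P_\beta\in K$ and hence $P_\beta\subseteq K$. Since $\cf(\nu)=\mu$, every $q(\nu)$ lies in such a $P_\beta$. So $f:=f_\nu$ works.

(3) Let $\vec a=(a_\alpha)_{\alpha<\kappa}$ enumerate $[\kappa]^{<\mu}$. Club many $\nu<\kappa$ have the form $K\cap\kappa$ with $w^*,\vec a\in K\prec H(\Theta)$. If $\cf(\nu)=\mu$, take $f$ as in (2). The set $\{\sup f[j]\mid j<\mu\}$ is cofinal in $\nu$ and has order type $\mu$. Its proper initial segments are in $K$, so they are enumerated by $\vec a$ below $\nu$. Now apply Fact \ref{FactAP}(1).
\end{proof}

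\section{Internally Stationary Sets Which Are Not Internally Club}\label{SecClub}

As in \cite{Ja}, the large cardinal serves to provide models whose trace on $\kappa^+$ is larger than their trace on $\kappa$.

\begin{mydef}
A model $M\prec H(\Theta)$ is \emph{wide} if $\mu,\kappa\in M$, $|M|<\kappa$, $[M]^{<\mu}\subseteq M$, $\nu:=M\cap\kappa$ is an ordinal, and $|M\cap\kappa^+|>|\nu|^{<\mu}$.
\end{mydef}

\begin{mylem}\label{Wide}
If $\kappa$ is $\kappa^+$-supercompact, then every $w\in H(\Theta)$ belongs to a wide model. This remains true after forcing with $\Add(\mu,\kappa^+)$.
\end{mylem}

\begin{proof}
Since $(\kappa^+)^{<\mu}=\kappa^+$, there is $Y\prec H(\Theta)$ of size $\kappa^+$ with $\kappa^+\cup\{w\}\subseteq Y$ and $[Y]^{<\mu}\subseteq Y$. Let $j\colon V\to V'$ witness $\kappa^+$-supercompactness. Then $j[Y]\in V'$ is an elementary submodel of $j(H(\Theta))$. It contains $j(w)$, has size $\kappa^+<j(\kappa)$, and contains its subsets of size ${<}\,\mu$. Its traces on $j(\kappa)$ and $j(\kappa^+)$ are $\kappa$ and $j[\kappa^+]$. So $j[Y]$ is wide for $j(\kappa)$ in $V'$, and elementarity gives the first assertion.

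If $H$ is $\Add(\mu,\kappa^+)$-generic and $M$ is wide, then $M[H]$ is wide in $V[H]$. Indeed, the poset is $(2^{<\mu})^+$-cc, so $M[H]$ has the same ordinals as $M$ and $(|\nu|^{<\mu})^+$ is preserved. It is also ${<}\,\mu$-closed, so any set of fewer than $\mu$ names from $M$ lies in $V$ and thus in $M$.
\end{proof}

The next proposition is the main step. Above coordinate $\nu$, a term can consult $c_\nu$ and follow the branch which codes it. Up to coordinate $\nu$ it cannot, but there a counting argument makes all branches agree.

\begin{mypro}\label{MainProp}
Let $M$ be wide with $\dM\in M$, let $G$ be $\dM$-generic and put $K:=M[G]$. In $V[G]$, the model $K$ is internally stationary, and $K\cap[K\cap\kappa^+]^{<\mu}$ contains no club of $[K\cap\kappa^+]^{<\mu}$.
\end{mypro}

\begin{proof}
Let $\nu:=M\cap\kappa$. In $V[G]$, both $M$ and $K$ have size $\mu$, and by Fact \ref{FactExt} they have the same ordinals.

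\begin{myclaim}
In $V[G]$, every club $D\subseteq[M]^{<\mu}$ contains some $x\in M$, and also some $x$ with $x\cap\kappa^+\notin K$.
\end{myclaim}

\begin{proof}
We argue by density in $V$. Let $\dot D$ name a club and let $(p,q)\in\dM$. Put $\lambda:=(|\nu|^{<\mu})^+$ and fix an injection $e\colon\lambda\to M\cap\kappa^+$. Using Lemma \ref{MBasic}(3), choose terms $q_s$ and sets $x_s\in[M]^{<\mu}$ for $s\in{}^{<\omega}\lambda$, both increasing along branches, such that $q_\emptyset=q$, $e[\ran(s)]\subseteq x_s$, and
$$(\emptyset,q_t)\Vdash\exists d\in\dot D\ (\check x_s\subseteq d\subseteq\check x_t)\qquad\text{whenever }s\subsetneq t.$$
Since clubs are closed, the following holds for any generic $G$ and any $b\in{}^\omega\lambda$ in $V[G]$:
\begin{equation}\tag{$*$}
\text{if $(\emptyset,q_{b\uhr n})\in G$ for all $n$, then }\textstyle\bigcup_nx_{b\uhr n}\in\dot D^G.
\end{equation}
For $b\in V$, let $q_b:=\bigcup_nq_{b\uhr n}$. Then $(p,q_b)\leq(p,q)$ forces that $\bigcup_nx_{b\uhr n}$, which is an element of $M$, lies in $\dot D$. This proves the first assertion.

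For each $\delta<\lambda$ of cofinality $\omega$, fix a cofinal map $b_\delta\colon\omega\to\delta$. There are at most $|\nu|^{<\mu}<\lambda$ possibilities for $(q_{b_\delta}(\alpha))_{\alpha\leq\nu}$, so this sequence has a constant value $(q^*(\alpha))_{\alpha\leq\nu}$ on a stationary set $S$. Apply Lemma \ref{Coding} to $S$ and the sets $e^{-1}[x_s]$, obtaining $\sigma(u)$ and $\beta_u$. Let $p_u\in\dA$ be the condition which says exactly that $u\subseteq c_\nu$, and put
$$r:=\bigcup_{u\in{}^{<\omega}2}q_{\sigma(u)}|p_u.$$
For $\alpha\leq\nu$ we have $p_u\uhr\alpha=\emptyset$, so $r(\alpha)=\bigcup_uq_{\sigma(u)}(\alpha)\subseteq q^*(\alpha)$. For $\alpha>\nu$ we have $p_u\uhr\alpha=p_u$, so $r(\alpha)^A=\bigcup_nq_{\sigma(c_\nu\uhr n)}(\alpha)^A$ is the union of a chain of functions. Hence $r$ is a term. Moreover $r\supseteq q$, and $(p_u,r)\leq(\emptyset,q_{\sigma(u)})$ for all $u$.

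Suppose $(p,r)\in G$, and let $c:=c_\nu$. For each $n$ we have $(p_{c\uhr n},r)\in G$, and so $(\emptyset,q_{\sigma(c\uhr n)})\in G$. By $(*)$, the set $x:=\bigcup_nx_{\sigma(c\uhr n)}$ lies in $\dot D^G$. By Lemma \ref{Coding}(2), $c$ can be computed from $x\cap\kappa^+$ and the countable family $(e(\beta_u))_u\in M$. If $x\cap\kappa^+$ were in $K$, then $c$ would be in $K$. So would $\nu$, the only index $\alpha$ with $c_\alpha=c$. This contradicts $K\cap\kappa=\nu$.
\end{proof}

Now let $(y_i)_{i<\mu}$ be a filtration of $M$ in $V[G]$. Evaluating the names in $y_i$ by $G$ gives a filtration of $K$, whose $i$th term is in $K$ whenever $y_i\in M$. By the claim, this happens stationarily often. Likewise $(y_i\cap\kappa^+)_{i<\mu}$ is a filtration of $K\cap\kappa^+$ with stationarily many terms outside $K$.
\end{proof}

\begin{mycol}\label{MainCol}
Suppose that every element of $H(\Theta)$ belongs to a wide model, and let $G$ be $\dM$-generic. In $V[G]$, let $X\in\{H(\kappa),H(\kappa^+)\}$ have size at least $\kappa^+$, and let $C\subseteq[X]^\mu$ be club. Then there is $K\prec H(\Theta)$ such that $w^*\in K$, $K\cap\kappa$ is an ordinal of cofinality $\mu$, and $K\cap X$ is an element of $C$ which is internally stationary but not internally club.
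\end{mycol}

\begin{proof}
Let $K:=M[G]$, where $M$ is wide and contains $\dM$ and names for $X$, $C$ and $w^*$. Since $[M]^{<\mu}\subseteq M$, the ordinal $M\cap\kappa$ has cofinality at least $\mu$ in $V$, and hence cofinality $\mu$ in $V[G]$. By Fact \ref{FactClub}, $K\cap X\in C$.

Intersect a filtration of $K$ with $X$. Since $X\in K$ and $[X]^{<\mu}\subseteq X$, Proposition \ref{MainProp} shows that $K\cap X$ is internally stationary. Let $h\colon\kappa^+\to X$ be an injection in $K$. Taking preimages under $h$ turns a filtration of $K\cap X$ into one of $K\cap\kappa^+$, and it takes elements of $K$ to elements of $K$. So, by the same proposition, $K\cap X$ is not internally club.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Force with $\dM$. Then $\kappa=\mu^+$, and $2^\mu=\kappa$ because $\dM$ is $\kappa$-cc of size $\kappa$ and $\kappa$ was inaccessible. Given a club $C\subseteq[H(\kappa^+)]^\mu$, take $K$ from Lemma \ref{Wide} and Corollary \ref{MainCol}, and let $N:=K\cap H(\kappa^+)$. It remains to check the lower level. Let $f\colon\mu\to K\cap\kappa$ be as in Lemma \ref{MExt}(2), and let $h\colon\kappa\to H(\kappa)$ be a bijection in $K$. Then $(h[f[i]])_{i<\mu}$ witnesses that $N\cap H(\kappa)$ is internally approachable.
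\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
Force with $\Add(\mu,\kappa^+)$ and then with $\dM$. The first poset is $\kappa$-cc and adds no sequences of length ${<}\,\mu$, so it changes neither $\dM$ nor our standing assumption on $\kappa$. Lemma \ref{MExt} and Fact \ref{FactAP}(2) give $\kappa=2^{<\mu}=\mu^+$ and assertion (1). The whole forcing is $\kappa$-cc of size $\kappa^+$ and adds $\kappa^+$ subsets of $\mu$, so $2^\mu=\kappa^+$. Thus $|H(\kappa)|=\kappa^+$, and (2) follows from Lemma \ref{Wide} and Corollary \ref{MainCol} with $X=H(\kappa)$.
\end{proof}

\section{Closing Remarks and Open Questions}\label{SecEnd}

The hypothesis of Theorem \ref{MMThm} cannot be weakened to $2^{\omega_1}<2^{\omega_2}$. Under the continuum hypothesis, a model $N\prec H(\omega_3)$ with $\omega_1\subseteq N$ contains all subsets of its countable elements. If it is internally unbounded, it therefore contains all its countable subsets. So the conclusion of Theorem \ref{MMThm} fails under GCH, whereas both statements of Theorem \ref{Thm1} hold there.

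Theorem \ref{Thm1} holds at every regular uncountable $\mu$, but our proof of Theorem \ref{MMThm} is confined to $\omega_1$.

\begin{myque}
Can the conclusion of Theorem \ref{MMThm} hold with a regular $\mu>\omega_1$ in place of $\omega_1$?
\end{myque}

In Section \ref{SecClub}, supercompactness was needed only to make $\kappa$ inaccessible and to produce wide models.

\begin{myque}
What is the consistency strength of the conclusion of Theorem \ref{Thm2}?
\end{myque}

\end{document}
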